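\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[labelfont=bf]{caption}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathop{\bf E}}
\newcommand\normal{\mathcal{G}}
\newcommand\tup[1]{\langle #1 \rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\unit}{unit}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof of the Reduction From\\ Non-Unique Games To Boolean Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eldan and Moshkovitz gave a linear-size reduction from a non-unique game, Subspaces Near-Intersection, to Boolean unique games with gap $1-\delta$ vs.~$1-C\delta$, for every constant $C$. We give a short, self-contained proof of their theorem. A vertex is labeled using a single gradient of its smoothed table, taken at a random point and a random amount of smoothing. One identity for the heat flow shows both that this gradient is often large and that it is consistent along edges. The only other ingredient is a concentration bound for the barycenter of a function on a random hyperplane, which we prove by Cauchy--Schwarz in the Hermite basis. The argument also removes the logarithmic losses of the original analysis.
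\end{abstract}

\section{Introduction}

\subsection{The Unique Games Conjecture}

In a unique game each edge of a regular graph carries a permutation of a finite alphabet, and asks that this permutation map the label of one endpoint to the label of the other. Khot's Unique Games Conjecture~\cite{Khot} asserts that nearly satisfiable games are NP-hard to tell apart from games in which almost nothing can be satisfied. This paper is about alphabets of size two.

\begin{definition}[\textsc{Boolean Unique Game}]
The input is a regular multigraph whose vertices are $\pm1$ variables, with an equation $a=b$ or $a=-b$ on each edge $(a,b)$. Its \emph{error} is the least fraction of equations that an assignment violates. The $1-\delta$ vs.~$1-C\delta$ problem is to distinguish error at most $\delta$ from error at least $C\delta$.
\end{definition}

The \emph{Boolean Unique Games Conjecture} says that this problem is NP-hard for every $C\geq1$ and all small enough $\delta$. It follows from the Unique Games Conjecture~\cite{KKMO}. Khot and Moshkovitz~\cite{KM} proposed a candidate reduction for it over the reals. Eldan and Moshkovitz~\cite{EM} then gave a reduction with a soundness proof, starting from a game that they conjectured to be hard.

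Two recent preprints announce unconditional proofs of the Unique Games Conjecture~\cite{OAI-UG} and of the hardness of \textsc{Min-UnCut} within every constant factor~\cite{OAI-UnCut}. Either result implies the Boolean conjecture. These are much longer arguments, and their polynomial-time reductions from \textsc{3Sat} do not give the linear-time statement below. We do not use them.

\subsection{This Work}

We reprove the main theorem of~\cite{EM}.

\begin{theorem}[Main Theorem]\label{t:main}
Suppose that the Subspaces Near-Intersection Conjecture (Conjecture~\ref{c:sni}) holds. Then $1-\delta$ vs.~$1-C\delta$ Boolean unique games are NP-hard for every $C\geq1$ and every sufficiently small $\delta>0$. Moreover, the reduction from Subspaces Near-Intersection takes linear time, so a time lower bound $T$ for that problem gives a lower bound $\Omega(T)$ for Boolean unique games.
\end{theorem}

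The construction is that of~\cite{EM}, except that the noise test is run inside the hyperplane of an edge. What changes is the soundness analysis. The original one truncates each table to low degree, compares the truncations by hypercontractivity, and differentiates them repeatedly under a randomized stopping rule. It relies on the Carbery--Wright inequality, on the Klartag--Regev sampling theorem, and on a concentration theorem for Hermite tensors of every degree, proved through Schur's lemma. None of these steps appears here. We use only the textbook facts of Section~\ref{s:prelim}.

\subsection{Subspaces Near-Intersection Conjecture}

Write $P_S$ for the orthogonal projection onto a subspace $S$. The following problem and conjecture are from~\cite{EM}.

\begin{definition}[\textsc{Subspaces Near-Intersection}]
An instance consists of a regular graph $G=(V,E)$, a subspace $L_v=\ker A_v\subseteq\R^k$ for each vertex, where $A_v$ is a $k\times k$ matrix, and a unit vector $\Theta_e\in\R^k$ for each edge. For every $v$, the vector $\Theta_e$ of a random edge at $v$ is uniform on the sphere. A \emph{labeling} chooses a unit vector $\sigma(v)\in L_v$ for every $v$. With $P_e=P_{\Theta_e^\perp}$, the \emph{deviation} of an edge $e=(u,v)$ is
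\[
\dev_\sigma(e)=|P_e\sigma(u)-P_e\sigma(v)|.
\]
For a subspace $Y$, the \emph{$Y$-zoom-in} draws an edge conditioned on $Y\subseteq\Theta_e^\perp$, and measures its deviation after projecting further onto $\Theta_e^\perp\cap Y^\perp$.
\end{definition}

The further projection can only decrease the deviation. We assume that every $L_v$ is nonzero, since otherwise there is no labeling. We keep the convention under which~\cite{EM} defines the problem: reals are given to a fixed precision, so fine that rounding is negligible. The uniformity of $\Theta_e$ and the conditioning in a zoom-in are understood in this sense, and we calculate with the exact distributions.

\begin{conj}[Subspaces Near-Intersection Conjecture]\label{c:sni}
There are absolute constants $0<\alpha<1$ and $B\geq 1$ with the following property. For all $\eps,\delta>0$ and $r\in\N$ there is a dimension $k$ with $\sqrt{\delta/k}\gg1/k$ for which these two cases are NP-hard to distinguish:
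\begin{itemize}
\item \emph{Completeness:} Some labeling has deviation $0$ on a $1-\delta$ fraction of the edges, and at most $B/\sqrt k$ on the rest.
\item \emph{Soundness:} For every $r$-dimensional $Y$ and every labeling, an edge of the $Y$-zoom-in has deviation at most $\alpha\sqrt{\delta/k}$ with probability at most $\eps$.
\end{itemize}
\end{conj}

Here $\gg$ means that the ratio of the two sides, $\sqrt{\delta k}$, can be taken larger than any prescribed constant. We need only $r=1$, with $\eps$ depending on $C$. Remark~\ref{r:large} shows that any fixed $\eps<1$ will do if $r$ may depend on $C$.

\subsection{Main Ideas}

As in~\cite{EM}, the label $\sigma(v)$ is encoded by the half-space $\sign\tup{\sigma(v),x}$. A noise test checks that each table $f_v$ is noise stable, and a consistency test compares $f_u$ with $f_v$ on $\Theta_e^\perp$. Let $\eta\approx\delta/\sqrt k+1/k$, which is much smaller than $\sqrt{\delta/k}$. From tables that fail with probability $O(\eta)$ we must extract labels of deviation $O(\eta)$.

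Choose a point $y$ and a smoothing parameter $t$ at random, and zoom in on the line through $y$. Now every edge hyperplane contains $y$. On each edge, restrict both tables to the hyperplane, smooth them there, and take their gradients $b_u,b_v$ at $y$. We prove three things.
\begin{enumerate}
\item With constant probability $|b_v|\geq1/2$, by the noise test.
\item Typically $|b_u-b_v|=O(\eta)$, by the consistency test.
\item Up to an error of $O(1/k)$, the vector $b_v$ is the projection of a vector $a_v\in L_v$ that does not depend on the edge.
\end{enumerate}
The label of $v$ is $a_v/|a_v|$.

The first item is essentially due to Mossel and Neeman~\cite{MN}, who showed that a noise stable function has a noticeable linear part after a random shift and scaling. Their result is discussed in~\cite{EM} but is not used there, although the decoding in~\cite{EM} also involves derivatives and a shift inside the zoom-in space. Gradients of smoothed tables are used for decoding in~\cite{OAI-UnCut} as well, in a different construction.

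The second item is a form of Burkholder's weak-type inequality for the martingale square function~\cite{Bur}, and it is the reason for making $t$ random. Hypercontractivity gives instead a bound with an extra power of $\log(1/\eta)$. That bound is below $\alpha\sqrt{\delta/k}$ only when $k$ is not too large in terms of $1/\delta$. Our proof needs no upper bound on $k$.

\subsection{Concentration of the Barycenter}

The third item comes from the next theorem. We write $\normal_S$ for the standard Gaussian distribution on a Euclidean space $S$.

\begin{theorem}[Concentration of the barycenter]\label{t:conc}
Let $L,W\subseteq\R^k$ be subspaces with $n=\dim W\geq6$, and let $\Theta$ be a uniform unit vector in $W$. Let $g:\R^k\to[-1,1]$ be a Borel function with $g=g\circ P_L$, and put $b(\Theta)=\E_{z\sim\normal_{\Theta^\perp}}[z\,g(z)]$. Then there is $a\in L$ such that
\[
\E_\Theta\,|b(\Theta)-P_{\Theta^\perp}a|^2\leq\frac{21}{(n-5)^2}.
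\]
\end{theorem}

This is a variant of the degree-one case of the concentration theorem in~\cite{EM}. The same rate $1/n$ appears for averages of scalar functions over random great subspheres, as studied by Klartag and Regev~\cite{KR}. In contrast to~\cite{EM}, we do not assume that $g$ is homogeneous, so the theorem applies directly to shifted tables. This is possible because we let $a$ be the average gradient of $g$ over all the hyperplanes, and do not require it to be the barycenter of $g$ in $\R^k$.

\section{Preliminaries}\label{s:prelim}

\subsection{Hermite Polynomials}

Inner products and norms $\|\cdot\|$ of functions are taken in $L^2(\normal_{\R^k})$. Let $H_0,H_1,\ldots$ be the orthonormal Hermite polynomials in one variable. Let $g^{=\ell}$ be the degree-$\ell$ part of the Hermite expansion of $g$. For a unit vector $\theta$ put $H_\ell^\theta(z)=H_\ell(\tup{z,\theta})$. We use the following facts (see~\cite[Chapter 11]{O}).
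\begin{itemize}
\item[(H1)] $H_\ell^\theta$ equals its degree-$\ell$ part, and $\tup{H_\ell^\theta,H_\ell^{\theta'}}=\tup{\theta,\theta'}^\ell$.
\item[(H2)] $H_\ell(0)=0$ for odd $\ell$, and $H_{2m}(0)^2=\binom{2m}{m}4^{-m}\leq1$.
\item[(H3)] $\sum_i\|(\partial_ig)^{=\ell}\|^2=(\ell+1)\|g^{=\ell+1}\|^2$ for every polynomial $g$.
\end{itemize}

\subsection{Some Classical Facts}

For nonzero $a,b\in S$ and $x\sim\normal_S$, the signs of $\tup{a,x}$ and $\tup{b,x}$ differ with probability $\angle(a,b)/\pi$~\cite{GW}. Writing $\unit(a)=a/|a|$, we have
\begin{equation}\label{e:unit}
\frac{2}{\pi}\angle(a,b)\leq|\unit(a)-\unit(b)|\leq\frac{2|a-b|}{|b|}.
\end{equation}

Let $\Theta$ be a uniform unit vector in a space of dimension $n\geq6$, and let $\tau$ be its inner product with a fixed unit vector in that space. Then $\E\tau^2=1/n$. Moreover, for every symmetric matrix $M$ of trace zero on that space,
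\begin{equation}\label{e:sphere}
\E\tup{\Theta,M\Theta}^2=\frac{2|M|_F^2}{n(n+2)},\qquad
\E\left(\frac{\tau^2}{1-\tau^2}\right)^2=\frac{3}{(n-3)(n-5)},
\end{equation}
where $|\cdot|_F$ is the Frobenius norm. The second formula holds because $\tau^2/(1-\tau^2)$ is distributed as a ratio of independent $\chi^2_1$ and $\chi^2_{n-1}$ variables.

For a bounded Borel function $h:S\to\R$ and $0\leq t<1$, define the smoothing
\[
h_t(y)=\E_{z\sim\normal_S}h(y+\sqrt{1-t}\,z).
\]
Differentiating the Gaussian density, and then applying Bessel's inequality, gives
\begin{equation}\label{e:grad}
\nabla h_t(y)=\frac{1}{\sqrt{1-t}}\E_{z\sim\normal_S}\bigl[z\,h(y+\sqrt{1-t}\,z)\bigr],\qquad
|\nabla h_t(y)|^2\leq\frac{\sup h^2}{1-t}.
\end{equation}

\begin{lemma}[Heat flow identity]\label{l:heat}
Let $y_t$ be a centered Gaussian vector in $S$ with covariance $tI$. For every smooth $\Phi:\R\to\R$ and $0<\rho<1$,
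\[
\E\Phi(h_\rho(y_\rho))-\Phi\bigl(\E_{\normal_S}h\bigr)=\frac12\int_0^\rho\E\bigl[\Phi''(h_t(y_t))\,|\nabla h_t(y_t)|^2\bigr]\,dt.
\]
\end{lemma}
\begin{proof}
For $t\leq\rho$ the function $h_t$ has bounded derivatives and satisfies $(\partial_t+\frac12\Delta)h_t=0$. The density of $y_t$ solves the heat equation, so the derivative of $\E\Phi(h_t(y_t))$ in $t$ is the expectation at $y_t$ of $(\partial_t+\frac12\Delta)\Phi(h_t)=\frac12\Phi''(h_t)|\nabla h_t|^2$. Integrate, and note that $h_0(0)=\E h$.
\end{proof}

\section{Boolean Unique Game Construction}\label{s:construction}

Fix an instance of Subspaces Near-Intersection and parameters $C\geq1$ and $\eta$ with
\[
\frac1k\leq\eta\leq\frac1{100C}.
\]
The verifier in Figure~\ref{f:verifier} has access to a Borel table $f_v:\R^k\to\{\pm1\}$ for each vertex. The tables are \emph{folded}:
\[
f_v=f_v\circ P_{L_v},\qquad f_v(-x)=-f_v(x)\ \text{ for }x\notin L_v^\perp.
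\]
A query to $f_v$ falls in $L_v^\perp$ with probability zero, and we ignore null events such as this one. The tables are made finite in Section~\ref{s:finite}.

\begin{figure}[h]
\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
Set $\beta=1/(8C)$, $\rho=\cos(\pi\beta)$ and $p=\eta/\beta$, so that $\rho\geq1/2$ and $p\leq1/2$.

Draw a uniform edge $e=(u,v)$, with its endpoints in random order, and independent $x,z\sim\normal_{\Theta_e^\perp}$.
\begin{itemize}
\item \emph{Noise test} (probability $p$): accept if $f_v(x)=f_v(x')$, where $x'=\rho x+\sqrt{1-\rho^2}\,z$.
\item \emph{Consistency test} (probability $1-p$): accept if $f_u(x)=f_v(x)$.
\end{itemize}
\end{minipage}}
\caption{The verifier}\label{f:verifier}
\end{center}
\end{figure}

\begin{prop}[Completeness]\label{p:complete}
If $\E_e\dev_\sigma(e)\leq\eta$, then the tables $f_v(x)=\sign\tup{\sigma(v),x}$ are rejected with probability at most $5\eta$.
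\end{prop}

\begin{prop}[Soundness]\label{p:sound}
There are $\eps,K>0$, depending only on $C$, with the following property. If some folded tables are rejected with probability at most $C\eta$, then there are a line $Y$ and a labeling $\sigma$ such that $\dev_\sigma(e)\leq K\eta$ with probability more than $\eps$ in the $Y$-zoom-in.
\end{prop}

\subsection{Completeness}

\begin{proof}[Proof of Proposition~\ref{p:complete}]
The tables are folded because $\sigma(v)\in L_v$. The noise test rejects with probability $\arccos(\rho)/\pi=\beta$, so it contributes $p\beta=\eta$. By~\eqref{e:unit}, the consistency test on $e$ rejects with probability at most $\dev_\sigma(e)/|P_e\sigma(v)|$. This is at most $2\dev_\sigma(e)$ unless $\tup{\sigma(v),\Theta_e}^2\geq1/2$. So in every case it rejects with probability at most $2\dev_\sigma(e)+2\tup{\sigma(v),\Theta_e}^2$, and the average of this bound is at most $2\eta+2/k\leq4\eta$.
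\end{proof}

\subsection{From the Verifier to the Main Theorem}\label{s:finite}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Use the verifier with $C'=14C+1$ in place of $C$, and take $\eps,K$ from Proposition~\ref{p:sound}. Invoke the conjecture with this $\eps$, with $r=1$, and with completeness error $\delta_0$. Put $\eta=B\delta_0/\sqrt k+1/k$. Since
\[
\frac{\eta}{\sqrt{\delta_0/k}}=B\sqrt{\delta_0}+\frac1{\sqrt{\delta_0k}},
\]
we can fix $\delta_0$ small and $\delta_0k$ large so that $K\eta\leq\alpha\sqrt{\delta_0/k}$ and $\eta\leq1/(100C')$. In the completeness case some tables are then rejected with probability at most $5\eta$. In the soundness case all folded tables are rejected with probability more than $C'\eta$. It remains to write the verifier as a finite regular game.

Fix an odd Borel map $x\mapsto[x]$ from $\R^k\setminus\{0\}$ to a set of $Q$ antipodal pairs of unit vectors, with $|[x]-\unit(x)|\leq\xi$. Give each vertex one variable per pair, read with opposite signs at the two points of the pair. Answer a query to $f_v(x)$ by the value at $[P_{L_v}x]$. Every assignment defines folded tables, so soundness is preserved. The assignment $s\mapsto\sign\tup{\sigma(v),s}$ answers as the half-space does unless $|\tup{\sigma(v),x}|\leq\xi|x|$. Given its vertex, each query has a uniform direction. So for a small constant $\xi$ the completeness error grows by at most $\eta$.

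Each edge now induces a distribution on a constant number of equations. Approximate it, within statistical distance $\eta$, by a list of $N$ equations, where $N$ is a constant. This takes constant time per edge. The resulting system has error at most $7\eta$ in the completeness case, and at least $(C'-1)\eta=14C\eta$ in the soundness case.

If $G$ has degree $D$, each variable occurs at most $2ND$ times. For an integer $q\geq2$, take two copies of the system, and join each variable to its twin by enough equalities to make its degree $qND$. The least number of violated equations doubles, and the number of equations is multiplied by $2qQ$. The error is therefore divided by $qQ$. For any $\delta\leq7\eta/(2Q)$, the choice $q=\lceil7\eta/(Q\delta)\rceil$ gives error at most $\delta$ in one case and at least $C\delta$ in the other. The whole reduction takes linear time.
\end{proof}

\section{Soundness}\label{s:soundness}

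We prove Proposition~\ref{p:sound}. By assumption, the noise test rejects with probability at most $C\eta/p=1/8$, and the consistency test with probability at most $C\eta/(1-p)\leq2C\eta$. Hence
\begin{equation}\label{e:tests}
\E[f_v(x)f_v(x')]\geq\frac34,\qquad \E|f_u(x)-f_v(x)|\leq\mu:=4C\eta.
\end{equation}
The whole analysis concerns one experiment. Draw an edge $e=(u,v)$, an independent uniform $t\in(0,\rho)$, and a centered Gaussian vector $y$ in $\Theta_e^\perp$ with covariance $tI$. For $w\in\{u,v\}$ let
\[
b_w=\nabla\bigl(f_w|_{\Theta_e^\perp}\bigr)_t(y)\in\Theta_e^\perp,
\]
where the smoothing and the gradient are both taken inside $\Theta_e^\perp$.

\subsection{The Gradient Is Often Large}

\begin{lemma}[Norm lemma]\label{l:norm}
$\Pr[\,|b_v|\geq1/2\,]\geq(1-\rho)/2$.
\end{lemma}
\begin{proof}
Fix $e$ and apply Lemma~\ref{l:heat} to $h=f_v|_{\Theta_e^\perp}$ and $\Phi(s)=s^2$. By folding, $\E h=0$. Also $\E h_\rho(y_\rho)^2=\E[h(x)h(x')]$, because adding two independent copies of $\sqrt{1-\rho}\,z$ to $y_\rho$ produces a $\rho$-correlated pair of standard Gaussians. Averaging over $e$ and using~\eqref{e:tests}, we get $\rho\E|b_v|^2\geq3/4$. By~\eqref{e:grad}, $|b_v|^2\leq1/(1-\rho)$ always. Therefore
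\[
\frac34\leq\E|b_v|^2\leq\frac14+\frac{\Pr[\,|b_v|\geq1/2\,]}{1-\rho}.\qedhere
\]
\end{proof}

\subsection{Consistency of the Gradients}

\begin{lemma}[Consistency lemma]\label{l:consistency}
$\E|b_u-b_v|^{1/2}\leq3\sqrt\mu$.
\end{lemma}
\begin{proof}
Let $h=(f_u-f_v)|_{\Theta_e^\perp}$, so that $\E h=0$ and $\nabla h_t(y)=b_u-b_v$. Take $\Phi(s)=\sqrt{\mu^2+s^2}$, for which $\Phi''=\mu^2/\Phi^3$. For each fixed $t$, averaging also over $e$,
\[
\E\Phi(h_t(y_t))\leq\mu+\E|h_t(y_t)|\leq\mu+\E|h(x)|\leq2\mu.
\]
Thus $Z=\Phi(h_t(y))$ satisfies $\E Z\leq2\mu$. Moreover, Lemma~\ref{l:heat}, averaged over $e$, gives
\[
\frac\rho2\,\E\frac{\mu^2|b_u-b_v|^2}{Z^3}\leq2\mu-\Phi(0)=\mu.
\]
By H\"older's inequality and $\rho\geq1/2$,
\[
\E|b_u-b_v|^{1/2}\leq\left(\E\frac{|b_u-b_v|^2}{Z^3}\right)^{1/4}(\E Z)^{3/4}\leq\left(\frac4\mu\right)^{1/4}(2\mu)^{3/4}\leq3\sqrt\mu.\qedhere
\]
\end{proof}

\subsection{Defining the Assignment}

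Now reveal $t$ and $y$ first. Given $t$ and either endpoint of $e$, the joint distribution of $(y,\Theta_e)$ is invariant under orthogonal maps. So given $t$, $y$ and either endpoint, $\Theta_e$ is a uniform unit vector in $y^\perp$. Since $y$ depends on $e$ only through $\Theta_e$, the distribution of $e$ given $(t,y)$ is that of the zoom-in on the line $Y=\R y$.

For a vertex $w$, the function $g(z)=f_w(y+\sqrt{1-t}\,z)$ satisfies $g=g\circ P_{L_w}$. Apply Theorem~\ref{t:conc} to it with $W=y^\perp$. By~\eqref{e:grad}, we obtain $a_w\in L_w$, depending only on $t,y,w$, such that
\begin{equation}\label{e:aw}
\E\bigl[\,|b_w-P_ea_w|^2\bigm|t,y,w\bigr]\leq\frac{21}{(1-\rho)(k-6)^2}.
\end{equation}
(For definiteness, take the unique vector of $L_w$ that minimizes the left side. It is measurable in $t,y$.) Define
\[
\sigma(w)=\unit(a_w),
\]
or let $\sigma(w)$ be a fixed unit vector of $L_w$ if $a_w=0$. For each $(t,y)$ this is a labeling.

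We collect all the errors on an edge in
\[
R=|b_u-b_v|+\sum_{w\in\{u,v\}}\Bigl(|b_w-P_ea_w|+\tup{\sigma(w),\Theta_e}^2\Bigr).
\]

\begin{lemma}[Assignment lemma]\label{l:assignment}
If $b_v\neq0$, then $\dev_\sigma(e)\leq\max\{1,2/|b_v|\}\cdot R$.
\end{lemma}
\begin{proof}
We claim that for $w\in\{u,v\}$,
\[
|P_e\sigma(w)-\unit(b_v)|\leq\tup{\sigma(w),\Theta_e}^2+\frac{2|P_ea_w-b_v|}{|b_v|}.
\]
If $P_ea_w=0$, the right side is at least $2$ and the claim is trivial. Otherwise $P_e\sigma(w)$ has the direction of $P_ea_w$, and its length lies between $1-\tup{\sigma(w),\Theta_e}^2$ and $1$. The claim then follows from~\eqref{e:unit}. Add the two inequalities, and use $|P_ea_u-b_v|\leq|P_ea_u-b_u|+|b_u-b_v|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sound}]
We have $\E\tup{\sigma(w),\Theta_e}^2\leq1/(k-1)$. Together with~\eqref{e:aw}, this shows that the sum over $w$ in $R$ has expectation $O_C(1/k)$, which is $O_C(\eta)$. By Lemma~\ref{l:consistency} and the subadditivity and concavity of the square root,
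\[
\E\sqrt R=O_C(\sqrt\eta).
\]
By Markov's inequality there is $K=K(C)$ with $\Pr[R>K\eta/4]\leq(1-\rho)/4$. By Lemma~\ref{l:norm}, with probability at least $(1-\rho)/4$ we have both $|b_v|\geq1/2$ and $R\leq K\eta/4$. In that event $\dev_\sigma(e)\leq K\eta$ by Lemma~\ref{l:assignment}. Fix $(t,y)$ for which the conditional probability of the event is at least $(1-\rho)/4$, and take $\eps=(1-\rho)/5$.
\end{proof}

\begin{remark}[Large soundness error]\label{r:large}
The following variant is not needed for Theorem~\ref{t:main}. It allows any prescribed $\eps<1$, with $\dim Y=r(C,\eps)$ and with $\eta$ small in terms of $C$ and $\eps$. Let $\kappa=(1-\eps)/5$ and use $\beta=\kappa/(8C)$. On all but a $\kappa$ fraction of the edges the noise test rejects with probability at most $1/8$, and on those edges Lemma~\ref{l:norm} holds conditionally on $e$.

Given $e$, draw $r$ independent pairs $(t_i,y_i)$ and independent standard Gaussian numbers $\zeta_i$. Let $Y$ be the span of the $y_i$. Define $a_w^{(i)},b_w^{(i)}$ as above, now with $W=Y^\perp$, and put $a_w=\sum_i\zeta_ia_w^{(i)}$ and $b_w=\sum_i\zeta_ib_w^{(i)}$. For large $r$, some $b_v^{(i)}$ has length at least $1/2$, except with probability $2\kappa$. In that case the component of $b_v$ along $b_v^{(i)}$ is a Gaussian of standard deviation at least $1/2$, so $|b_v|\geq\kappa/2$ except with probability $\kappa$. The bound $\E\sqrt R=O_{C,\eps}(\sqrt\eta)$ still holds, so $R=O_{C,\eps}(\eta)$ except with probability $\kappa$. Lemma~\ref{l:assignment} gives deviation $O_{C,\eps}(\eta)$ with probability at least $1-4\kappa>\eps$.
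\end{remark}

\section{Concentration of the Restricted Barycenter}\label{s:concentration}

It remains to prove Theorem~\ref{t:conc}. We first treat polynomials and then pass to the limit. Put $\lambda=21/(n-5)^2$.

\subsection{Polynomials}

Let $g=g\circ P_L$ be a polynomial with $\|g\|\leq1$, and define
\[
c(\Theta)=\E_{z\sim\normal_{\Theta^\perp}}\nabla g(z),\qquad a=\E_\Theta c(\Theta).
\]
The gradient of $g$ lies in $L$ everywhere, so $a\in L$. Gaussian integration by parts in $\Theta^\perp$ gives $b(\Theta)=P_{\Theta^\perp}c(\Theta)$. It therefore suffices to show that $\E|c(\Theta)-a|^2\leq\lambda$. By (H3), this follows by summing the next lemma over $\psi=\partial_1g,\ldots,\partial_kg$.

\begin{lemma}\label{l:scalar}
For a polynomial $\psi$ on $\R^k$, the variance of $m(\Theta)=\E_{z\sim\normal_{\Theta^\perp}}\psi(z)$ is at most
\[
\lambda\sum_{\ell\geq0}\frac{\|\psi^{=\ell}\|^2}{\ell+1}.
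\]
\end{lemma}
\begin{proof}
The polynomial $s\mapsto\E_{z\sim\normal_{\Theta^\perp}}\psi(z+s\Theta)$ has Hermite coefficients $\tup{\psi,H_\ell^\Theta}$. Evaluating it at $s=0$ and using (H1) and (H2), we get
\[
m(\Theta)=\sum_{\ell\text{ even}}H_\ell(0)\,\tup{\psi^{=\ell},H_\ell^\Theta}.
\]
Let $X=m(\Theta)-\E m$, let $\nu=\E X^2$, and define the functions $U_\ell=\E_\Theta[X H_\ell^\Theta]$. Then $\nu=\E[Xm(\Theta)]=\sum_{\ell\text{ even}}H_\ell(0)\tup{\psi^{=\ell},U_\ell}$. By (H2) and Cauchy--Schwarz,
\[
\nu^2\leq\Bigl(\sum_{\ell\geq0}\frac{\|\psi^{=\ell}\|^2}{\ell+1}\Bigr)\Bigl(\sum_{\ell\text{ even}}(\ell+1)\|U_\ell\|^2\Bigr).
\]
We show that the second factor is at most $\lambda\nu$. Let $(\Theta',X')$ be an independent copy of $(\Theta,X)$, and let $\tau=\tup{\Theta,\Theta'}$. By (H1), $\|U_\ell\|^2=\E[XX'\tau^\ell]$.

\emph{Degree $0$.} Here $U_0=\E X=0$.

\emph{Degree $2$.} The matrix $M=\E[X\,\Theta\Theta^{\mathsf T}]$ on $W$ is symmetric, and its trace is $\E X=0$. By Cauchy--Schwarz and~\eqref{e:sphere},
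\[
\|U_2\|^2=|M|_F^2=\E[X\tup{\Theta,M\Theta}]\leq\sqrt{\frac{2\nu}{n(n+2)}}\;|M|_F.
\]
Hence $3\|U_2\|^2\leq6\nu/(n(n+2))$.

\emph{Even degrees $\ell\geq4$.} We have $XX'\leq(X^2+X'^2)/2$, and $\tau$ is independent of $\Theta$ and, separately, of $\Theta'$. Hence $\|U_\ell\|^2\leq\nu\E\tau^\ell$. Also
\[
\sum_{\ell\geq4\text{ even}}(\ell+1)\tau^\ell\leq5\tau^4\sum_{j\geq0}(j+1)\tau^{2j}=5\left(\frac{\tau^2}{1-\tau^2}\right)^2.
\]
By~\eqref{e:sphere}, these degrees contribute at most $15\nu/((n-3)(n-5))$.

The three contributions add up to at most $\lambda\nu$.
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{t:conc}]
The Hermite truncations $g_j=\sum_{\ell\leq j}g^{=\ell}$ satisfy $g_j=g_j\circ P_L$ and $\|g_j\|\leq1$, and they converge to $g$ in $L^2$. Let $b_j(\Theta)$ and $a_j\in L$ be the corresponding vectors, so that $\E|b_j(\Theta)-P_{\Theta^\perp}a_j|^2\leq\lambda$.

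Draw $\Theta$ and then $z\sim\normal_{\Theta^\perp}$. The distribution of $z$ differs from $\normal_{\R^k}$ only in that $|P_Wz|$ has $n-1$ degrees of freedom in place of $n$. Its density with respect to $\normal_{\R^k}$ is therefore a constant times $1/|P_Wz|$. Since $|z|/|P_Wz|$ is square integrable, Cauchy--Schwarz gives
\[
\E_\Theta|b_j(\Theta)-b(\Theta)|\leq O_{k}(1)\cdot\|g_j-g\|\longrightarrow0.
\]
In particular the $a_j$ are bounded, because $a\mapsto\E|P_{\Theta^\perp}a|$ is a norm. Along a subsequence, $a_j$ tends to some $a\in L$ and $b_j\to b$ almost surely. Fatou's lemma now gives $\E|b(\Theta)-P_{\Theta^\perp}a|^2\leq\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur} D.~L. Burkholder. Martingale transforms. \emph{Annals of Mathematical Statistics}, 37:1494--1504, 1966.

\bibitem{EM} R.~Eldan and D.~Moshkovitz. Reduction from non-unique games to Boolean unique games. In \emph{Proc.\ 13th ITCS}, LIPIcs 215, pages 64:1--64:25, 2022. arXiv:2006.13073.

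\bibitem{GW} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{Journal of the ACM}, 42(6):1115--1145, 1995.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. In \emph{Proc.\ 34th STOC}, 2002.

\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM Journal on Computing}, 37(1):319--357, 2007.

\bibitem{KM} S.~Khot and D.~Moshkovitz. Candidate hard unique game. In \emph{Proc.\ 48th STOC}, 2016.

\bibitem{KR} B.~Klartag and O.~Regev. Quantum one-way communication can be exponentially stronger than classical communication. In \emph{Proc.\ 43rd STOC}, 2011.

\bibitem{MN} E.~Mossel and J.~Neeman. Noise stability and correlation with half spaces. arXiv:1603.01799, 2016.

\bibitem{O} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

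\bibitem{OAI-UnCut} OpenAI. Constant-factor hardness of Min-UnCut. Preprint, September 2026. \texttt{github.com/openai/math}.

\bibitem{OAI-UG} OpenAI. The Unique Games Theorem. Preprint, September 2026. \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
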